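# Free Axial Expansion of Quasi One-Dimensional Bosons: Exact Solution at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the hydrodynamic equations for the free axial expansion of a one-dimensional Bose gas, at every coupling between the Tonks-Girardeau gas and the Bose-Einstein condensate. We find a necessary and sufficient condition on the trap for the flow to remain regular at all times. Harmonic and power-law traps always satisfy it, while some convex traps do not. The solution replaces the quasi self-similar approximation of Salasnich, Parola and Reatto. For a harmonic trap we prove that it is the many-atom limit of their nonlinear Schrödinger equation in the one-dimensional regime, up to infinite times. We also obtain the exact asymptotic growth of the axial width, including in the three-dimensional regime.

Ultracold bosons in elongated traps can be tuned from a one-dimensional (1D) Bose-Einstein condensate (BEC) to a Tonks-Girardeau (TG) gas [1], and their axial expansion is now a standard probe [2]. The uniform 1D gas was solved by Lieb and Liniger (LL) [3], and the energy functional of the trapped gas was derived by Lieb, Seiringer and Yngvason (LSY) [4]. The expansion is self-similar in the two limiting regimes, and the mean-field limit has also been treated by the hodograph method [5]. At intermediate coupling self-similarity fails, as shown numerically by Öhberg and Santos [6] and variationally by Pedri *et al.* [7]. Salasnich, Parola and Reatto [8] included the transverse width through their generalized Lieb-Liniger theory (GLLT). Using an approximate scaling equation at the center of the cloud, they predicted that the axial width grows with slope $\sqrt{2/\bar\gamma}$, where $\bar\gamma$ is the polytropic index at the initial peak density.

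Later, the asymptotic velocity of the LL gas was related to its energy [9], and Campbell, Gangardt and Kheruntsyan [10] identified the asymptotic profile with the initial distribution of rapidities. Doyon *et al.* [11] showed that at zero temperature generalized hydrodynamics (GHD) reduces to ordinary hydrodynamics until the first gradient catastrophe, when the Fermi sea splits. GHD itself has no shocks and can be solved implicitly through a nonlinear fixed-point problem [12]. These results do not decide whether the Fermi sea of a released cloud splits. Theorems on global expansion into vacuum [13] do not decide it either, since they require nearly self-similar data, or small densities with an outgoing velocity.

In this Report we settle this question and give the flow explicitly at all times. We combine the classical hodograph transformation [14] with a differential equation for the rapidity density due to Petković and Ristivojevic [15]. LL hydrodynamics has recently been solved for a different problem, emptiness formation in imaginary time [16].

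We set $\hbar=m=1$. In the 1D regime the energy density is $\varepsilon(\rho)=\frac12\rho^3e(g/\rho)$, where $g=2a_s/a_\perp^2$ and $e$ is the LL function. Subscripts $\rho,\mu,q,v,z,t,\xi,\eta$ denote derivatives. The chemical potential is $\mu=\varepsilon_\rho$, the pressure is $P=\rho\mu-\varepsilon$, and the sound velocity is $c=\sqrt{\rho\mu_\rho}$. Without quantum pressure the released gas obeys

$$\rho_t+(\rho v)_z=0,\qquad v_t+vv_z+\mu_z=0. \tag{1}$$

Initially $v=0$ and $\mu=\mu_0-V(z)$ for $|z|\le R_0$, where $V(R_0)=\mu_0$. We assume that the trap $V$ is even and $C^1$, that $V(0)=0$, and that $V$ is smooth with $V'>0$ for $0<z\le R_0$. We call a flow *regular* if $v$ and $\mu$ are $C^1$ inside the cloud $|z|<R(t)$ and Lipschitz up to its edge on bounded time intervals.

The equation of state is parametrized by the Fermi rapidity $q$. Define $Z(q,k)$ for all real $k$ by

$$Z(q,k)=1+\int_{-q}^{q}T(k-k')Z(q,k')\,dk',\qquad T(k)=\frac{g}{\pi(g^2+k^2)}. \tag{2}$$

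The integral operator has a positive kernel and norm less than one. Hence $Z\ge1$, and $Z$ is smooth in $(q,k)$ and even and analytic in $k$. Put $K=Z/2\pi$ for $|k|<q$ and $K=0$ otherwise. Then $\rho=\int K\,dk$ and $\varepsilon=\frac12\int k^2K\,dk$ [3].

Let $q_0$ be the initial value of $q$ at the center, and let $z_0(q)\ge0$ be the initial position at which the value $q$ is taken. We introduce

$$f=\frac1{V'(z_0)},\qquad G=\frac{d(\rho f)}{d\rho},\qquad F(k)=\int K\big(q(z,0),k\big)\,dz, \tag{3}$$

$$\psi(k)=G(0)+\int_0^{|k|}G'(q)\,Z(q,k)\,dq,\qquad \Psi(k)=\int_0^k\psi . \tag{4}$$

The function $F$ is the rapidity distribution of the $N$ trapped atoms. It is continuous and vanishes for $|k|\ge q_0$. Our results are the following.

**(A)** *A flow that is regular for all $t\ge0$ exists if and only if $\psi>0$ on $[0,q_0)$. This condition holds for every $g>0$ if*

$$V''\ge0\quad\text{and}\quad V'V'''\le3V''^2\qquad(0<z\le R_0). \tag{5}$$

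*If instead $\psi$ has a first zero $k_*$, regularity is lost no later than $t=\Psi(k_*)$.*

Condition (5) covers the harmonic trap, with or without a positive quartic term. It also covers every power law $|z|^\nu$ with $\nu>1$, and a Gaussian well filled at most to its inflection point.

**(B)** *If $\psi>0$, the flow for $z\ge0$ is*

$$\rho\,t=\frac{\partial S_\pm}{\partial v},\qquad z-vt=-\frac{\partial S_\pm}{\partial\rho},\qquad S_\pm=\frac12\int_q^\infty Z(q,k)\,\big[F(v-k)\pm F(v+k)\big]\,dk. \tag{6}$$

*The upper sign applies ahead of the sound signal that leaves the center at $t=0$, and the lower sign behind it. This is the only weak solution with bounded support and nonincreasing energy. Its edge moves according to $t=\Psi(\dot R)$. As $t\to\infty$, $t\rho(z,t)-F(z/t)\to0$ uniformly in $z$.*

In particular, the density at the center is given exactly by

$$t=-\frac1{\rho(q)}\int_q^{q_0}Z(q,k)F'(k)\,dk, \tag{7}$$

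which replaces Eq. (8) of Ref. [8]. As a check, take $V=\omega_z^2z^2/2$ and put $b=\rho_0/\rho(0,t)$, where $\rho_0=\rho(0,0)$. In the TG limit $Z=1$, and Eq. (7) gives $b=\sqrt{1+\omega_z^2t^2}$. In the BEC limit $Z=k/\sqrt{k^2-q^2}$ for $k>q$, and it gives $\sqrt2\,\omega_zt=\sqrt{b(b-1)}+\operatorname{arccosh}\sqrt b$. These are the two known scaling solutions.

The other two results concern the harmonic trap and the nonlinear Schrödinger equation (NLSE) of Refs. [6,8], which retains the quantum pressure:

$$i\Phi_t=-\tfrac12\Phi_{zz}+\mu(|\Phi|^2)\,\Phi . \tag{8}$$

**(C)** *In the 1D regime, start Eq. (8) from the minimizer of the LSY functional, and let $N\to\infty$ at fixed $g$ and $\mu_0$. At each value of $\omega_zt$, $N^{-1}\int\big||\Phi|^2-\rho\big|\,dz\to0$, with $\rho$ given by Eq. (6). The distribution of $z/t$ converges weakly to $F/N$ when $N$ and $\omega_zt$ tend to infinity in any order.*

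**(D)** *With the full GLLT chemical potential, the normalized rms width of a solution of Eq. (8) grows as $\alpha\,\omega_zt$. Here $\alpha^2=2E/[N\omega_z^2\langle z^2\rangle(0)]$, and $E$ is the energy after release. For a Thomas-Fermi initial cloud,*

$$\alpha=\sqrt{\frac2{\gamma_*}},\qquad \gamma_*=\frac{\int_0^{\rho_0}\gamma\,\mu\sqrt{\mu_0-\mu}\;d\rho}{\int_0^{\rho_0}\mu\sqrt{\mu_0-\mu}\;d\rho},\qquad \gamma(\rho)=\frac{\rho\mu_\rho}{\mu}. \tag{9}$$

We begin the proofs with two properties of the equation of state. Put $B=d\rho/dq$. The first property is that, for any smooth $\zeta$, the function $\chi=\int\zeta(v+k)K(q,k)\,dk$ satisfies

$$\chi_{vv}=B^2\chi_{\rho\rho}. \tag{10}$$

This is the equation of Ref. [15], and we recall its derivation. Let $u$ and $r_\pm$ solve Eq. (2) with the source $1$ replaced by $\zeta(v+k)$ and by $T(k\mp q)$, respectively. Put $u_\pm=u(\pm q)$ and $Z_F=Z(q,q)$. Differentiating the integral equation gives

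$$\partial_qu=u_+r_++u_-r_-,\qquad \partial_ku=\partial_vu-u_+r_++u_-r_- . \tag{11}$$

Hence $(\partial_q\mp\partial_v)u_\pm=\kappa u_\mp$ with $\kappa=2r_-(q)>0$, and in particular $Z_F'=\kappa Z_F$. By the symmetry of $T$, $2\pi\chi=\int_{-q}^qu$ and $\int_{-q}^qr_\pm=Z_F-1$. Equation (11) then yields

$$2\pi\chi_q=Z_F(u_++u_-),\qquad 2\pi\chi_v=Z_F(u_+-u_-).$$

It follows that $B=Z_F^2/\pi$ and $(\chi_q/B)_q=\chi_{vv}/B$, which is Eq. (10). The choice $\zeta=k^2/2$ gives $\rho=B^2\mu_\rho$. Thus $B=\rho/c$, $\mu_q=c$, and $c=q+O(q^2)$.

The second property is

$$0<c'(q)<1. \tag{12}$$

Since $c'=1-\rho B'/B^2$ and $B'=2\kappa B>0$, only the lower bound needs proof. Rescaling $k$ by $q$ gives $\rho=q\,\mathcal C(\lambda)$, with $\lambda=g/q$ and $2\pi\mathcal C=(1,M^{-1}1)$. Here $M$ is the restriction to $[-1,1]$ of the Fourier multiplier $1-e^{-x}$, with $x=\lambda|p|$.

Let $w=M^{-1}1$, extended by zero, and let $\langle\cdot\rangle$ be the average over $p$ with weight $|\hat w(p)|^2(1-e^{-x})$. With $\beta=x/(e^x-1)\in(0,1]$ we find

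$$\lambda\mathcal C'=-\mathcal C\langle\beta\rangle,\qquad \lambda^2\mathcal C''=\frac{\lambda^2}{2\pi}\big[2(M'w,M^{-1}M'w)-(w,M''w)\big]\le\mathcal C\,\langle2\beta^2+x\beta\rangle .$$

The inequality holds because $(y,M^{-1}y)=\sup_\phi[2(\phi,y)-(\phi,M\phi)]$ can only increase when $\phi$ is allowed to extend over the whole line. Now $\beta^2+x\beta=[x/(2\sinh\frac x2)]^2\le1$, so

$$qB'=\lambda^2\mathcal C''\le\mathcal C(1+\langle\beta\rangle)=B .$$

Therefore $\rho B'/B^2\le\mathcal C/B<1$, which proves Eq. (12).

We can now show that condition (5) implies $\psi>0$. We have $G=f+c^2f_\mu$, and so

$$G'=c\,\big[(1+2c')f_\mu+c^2f_{\mu\mu}\big],\qquad f_\mu=\frac{V''}{V'^3},\qquad f_{\mu\mu}=\frac{3V''^2-V'V'''}{V'^5}.$$

By Eqs. (5) and (12), $G'\ge0$. Equation (4) then gives $\psi\ge G(0)=1/V'(R_0)>0$. For every trap $G'(0)=0$, so the even function $\psi$ is $C^1$ on $(-q_0,q_0)$.

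Next we solve Eq. (1) ahead of the sound signal. If $S$ satisfies Eq. (10), then $t=S_v/\rho$ and $z=vt-S_\rho$ satisfy

$$z_v=vt_v-ct_q,\qquad z_q=vt_q-ct_v,\qquad (At_q)_q=At_{vv},\quad A=\rho c. \tag{13}$$

The first two equations say that $v\pm q$ is constant along $dz=(v\pm c)\,dt$. They are therefore equivalent to Eq. (1) wherever $(v,q)\mapsto(t,z)$ is a local diffeomorphism.

To impose the initial data, let $T$ also denote convolution on the whole line, and write Eq. (2) as

$$2\pi(1-T)K(q,\cdot)=1-Z(q,k)\,\mathbf 1_{|k|>q}. \tag{14}$$

For a smooth function $\phi(q)$ define $\tilde\phi(k)=\phi(0)+\int_0^{|k|}\phi'(q)Z(q,k)\,dq$. We claim that $\tilde\phi$ is the only continuous even solution of

$$\int\tilde\phi(k)K(q,k)\,dk=\int_0^{\rho(q)}\phi\,d\rho\qquad(0\le q<q_0). \tag{15}$$

Indeed, let $\Lambda=2\pi\int_0^q\phi'(q')K(q',\cdot)\,dq'$, which is supported in $[-q,q]$. By Eq. (14), $(1-T)\Lambda=\phi(q)-\tilde\phi$ on this interval. Multiply by $K(q,\cdot)$, integrate, and use Eq. (14) again. The result is $\int_0^q\phi'\rho\,dq'=\phi\rho-\int\tilde\phi K$, which is Eq. (15). Uniqueness holds because the $q$ derivative of Eq. (15) is a Volterra equation of the second kind.

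Put $X=\tilde z_0$. It is $C^2$, because $z_0'=-cf$ vanishes at $q=0$. Equations (10) and (15) give

$$\int X''K\,dk=B^2\,\frac{dz_0}{d\rho}=-\rho f .$$

By uniqueness $X''=-\tilde G=-\psi$, and so $X'=-\Psi$. Moreover $F=-2\int_0^{q_0}z_0'(q)K(q,\cdot)\,dq$, so Eq. (14) shows that $X=\pi(1-T)F$ on $(-q_0,q_0)$. One more use of Eq. (14) gives, in the triangle $|v|+q<q_0$,

$$S_+=\frac N2-\int X(v+k)K(q,k)\,dk,\qquad t=\frac1\rho\int\Psi(v+k)K(q,k)\,dk. \tag{16}$$

At $v=0$ we get $t=0$, since $\Psi$ is odd, and $z=z_0(q)$, by Eq. (15). These are the required initial data.

The substitution $k=qy$ shows that $t$ and $z$ are $C^2$ up to $q=0$. On that line $t=\Psi(v)$, $t_q=0$ and $z=v\Psi+X$. Thus $dz=v\,dt$ at zero density, which gives the edge law in (B).

Assume now that $\psi>0$. The last of Eqs. (13) can be written as

$$(\partial_q\mp\partial_v)\big[\sqrt A\,(t_v\pm t_q)\big]=(\sqrt A)'\,(t_v\mp t_q), \tag{17}$$

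and $(\sqrt A)'>0$ by Eq. (12). Both $t_v+t_q$ and $t_v-t_q$ equal $\psi$ at $q=0$. Suppose that one of them vanishes in a closed triangle $|v|+q\le k<q_0$, and take such a point with the smallest $q$. The characteristic from this point to $q=0$ stays in the triangle. Integrating Eq. (17) along it gives a positive value, which is a contradiction. Therefore

$$t_v>|t_q|\qquad(|v|+q<q_0). \tag{18}$$

The variables $(v,q)$ take the same values on the two sides of the sound signal, so the global construction needs other coordinates. For $|\theta|\le\pi/2$, let $Q(\theta)$ be the initial value of $q$ at $z=R_0\sin\theta$, and extend it by $Q(\pi-\theta)=-Q(\theta)$. Since $\mu\simeq q^2/2$ at low density, $Q$ is $C^1$, with $Q'(0)=0$ and $Q'<0$ on $(0,\pi)$. Set

$$v+q=Q(\xi),\qquad v-q=-Q(\eta)$$

on the rectangle $\mathcal D=\{0\le\xi+\eta<\pi,\ |\xi-\eta|<\pi\}$. We have $q>0$ in $\mathcal D$, and $q=0$ on its top and lateral sides. Equations (13) become

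$$z_\xi=(v-c)\,t_\xi,\qquad z_\eta=(v+c)\,t_\eta, \tag{19}$$

$$(\sqrt A\,t_\xi)_\eta=-\tfrac12(\sqrt A)'\,Q'(\xi)\,t_\eta,\qquad(\sqrt A\,t_\eta)_\xi=-\tfrac12(\sqrt A)'\,Q'(\eta)\,t_\xi, \tag{20}$$

where Eq. (20) is the integrability condition of Eq. (19). On the bottom side $\eta=-\xi=\theta$ the data are $t=0$, $z=R_0\sin\theta$ and $t_\xi=t_\eta=R_0\cos\theta/(2c)>0$.

The part $\xi<0$ of $\mathcal D$ corresponds to $v\ge0$, $v+q<q_0$, where the solution is Eq. (16). The part $\eta<0$ is its mirror image. Equation (20) is linear with continuous coefficients, so its Cauchy and characteristic problems are uniquely solvable by iteration on compact sets. The Cauchy data therefore determine a $C^1$ solution in the triangle $\xi,\eta<\pi/2$, which agrees with Eq. (16) where $\xi<0$. Any remaining point, say with $\xi\ge0$ and $\eta\ge\pi/2$, is a corner of a rectangle $[-\delta,\xi]\times[\pi/4,\eta]\subset\mathcal D$ with small $\delta>0$. The solution is already known on the two opposite sides of this rectangle. It thus extends to all of $\mathcal D$.

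We claim that $t_\xi,t_\eta>0$ throughout $\mathcal D$. For $\xi<0$ or $\eta<0$ this is Eq. (18). On the line $\xi=0$, Eq. (20) shows that $\sqrt A\,t_\xi$ keeps its positive value at the origin. On the same line $\sqrt A\,t_\eta$ is positive, because it increases with $\xi$ for $\xi<0$. The line $\eta=0$ is treated in the same way. For $\xi,\eta\ge0$ both coefficients in Eq. (20) are nonnegative. Hence $\sqrt A\,t_\xi$ is nondecreasing in $\eta$, $\sqrt A\,t_\eta$ is nondecreasing in $\xi$, and neither can reach zero.

It remains to see that the solution covers all times exactly once. Near an interior point of the top side, the monotonicity just proved gives

$$t_\xi\ge\frac{\rm const}{\sqrt A}\ge\frac{\rm const}{\pi-\xi-\eta},$$

so $t\to\infty$ there. Also $\rho f=\int\psi K\,dk\le{\rm const}\cdot\Psi(q)$, and $f\to\infty$ as $q\to q_0$. Thus $t=\Psi(|v|)$ diverges along the lateral sides, and by monotonicity $t\to\infty$ at the two upper corners.

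Each level set of $t$ is therefore a single curve joining the lateral sides. Along it $dz=2c\,t_\eta\,d\eta$, so $z$ is strictly monotone. The Jacobian $\partial(t,z)/\partial(\xi,\eta)=2c\,t_\xi t_\eta$ is positive. Hence $(t,z)$ is a $C^1$ diffeomorphism of $\mathcal D$ onto $\{t\ge0,\ |z|<R(t)\}$. Near the right edge Eq. (13) gives

$$\mu_z=-\frac{t_v}{t_v^2-t_q^2},\qquad v_z=\frac{t_q/c}{t_v^2-t_q^2}. \tag{21}$$

Both are bounded on bounded time intervals, since $t_v\to\psi>0$ and $t_q=O(q)$. The flow is thus regular for all times.

We now identify the solution behind the signal, where $\xi,\eta\ge0$. Equation (10) says that $K$ solves $\partial_k^2K=B^2\partial_\rho^2K$ as a distribution. By analyticity in $k$, $Z$ solves the same equation for all $k$, and hence so does $Z-2\pi K$. The pieces $k>q$ and $k<-q$ of this difference have disjoint supports, so each is a solution. Convolution with $F$ shows that $S_-$ solves Eq. (10) as a distribution.

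Both $S_+$ and $S_-$ are $C^1$ on the closed triangle. Their difference,

$$S_+-S_-=\int_{v+q}^{q_0}F(k)Z(q,k-v)\,dk,$$

vanishes with its first derivatives on $v+q=q_0$. Therefore $S_-$ gives the correct $t$ and $z$ on $\xi=0$. Since $S_-$ is odd in $v$, it also does so on $\eta=0$. Uniqueness for the characteristic problem, which holds for continuous solutions, proves Eq. (6).

The right-hand sides in Eq. (6) are bounded, so $q=O(1/t)$ and $z/t=v+O(1/t)$. Furthermore

$$\partial_vS_\pm=\tfrac12\big[F(v-q)\mp F(v+q)\big]+O(q).$$

Behind the signal this gives $t\rho-F(z/t)\to0$. Ahead of it, $t\to\infty$ forces $v\to q_0$, and both terms tend to zero. This proves the last assertion of (B). The profile of Ref. [10] thus follows from Eq. (1) at every coupling.

For uniqueness and for (C) we use the relative energy method [17]. Measuring $z$ and $t$ in units of $N$ turns Eq. (8) into

$$ih\Phi_t=-\tfrac12h^2\Phi_{zz}+\mu(n)\Phi,$$

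with $h=1/N$, $n=|\Phi|^2$ and $\int n\,dz=1$. Let $J$ be its current. Outside the cloud we extend the regular flow by

$$v=\dot R\,\operatorname{sgn}z,\qquad\mu=-\ddot R\,(|z|-R),$$

where $\ddot R=1/\psi(\dot R)>0$. We regard $\rho$, $P$ and $c^2$ as functions of $\mu$ that vanish for $\mu\le0$. With $D=h\partial_z-iv$, the relative energy is

$$H=\int\Big[\tfrac12|D\Phi|^2+\varepsilon(n)-\mu n+P\Big]dz,$$

and its integrand is nonnegative. Put $\Delta_1=v_t+vv_z+\mu_z$ and $\Delta_2=\mu_t+v\mu_z+c^2v_z$. For fields $v,\mu$ that are smooth in $z$, the conservation of mass, momentum and energy gives

$$\dot H=-\int\Big\{v_z\big[|D\Phi|^2+P(n)-P-c^2(n-\rho)\big]+\Delta_1(J-nv)+\Delta_2(n-\rho)+\tfrac{h^2}4v_{zz}n_z\Big\}dz. \tag{22}$$

Since $P_{\rho\rho}=2c'\varepsilon_{\rho\rho}$, Eq. (12) shows that the square bracket lies between zero and twice the integrand of $H$. For our flow $\Delta_1=0$ everywhere, while $\Delta_2=0$ inside the cloud and $\Delta_2=\mu\dddot R/\ddot R$ outside.

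Our fields are only Lipschitz, so we mollify $v$ and $\mu$ in $z$ on a scale $\delta$. Then $\Delta_1=O(\delta)$, $\Delta_2=O(\delta+\max(-\mu,0))$ and $v_{zz}=O(1/\delta)$. The energy bounds $h\int|n_z|\,dz$, and $H$ bounds $\int n\max(-\mu,0)\,dz$. On any bounded time interval we therefore have

$$\dot H\le{\rm const}\cdot(H+\delta+h/\delta). \tag{23}$$

The same calculation, integrated in time and with $h=0$, applies to a weak solution of the mass and momentum equations with bounded support and nonincreasing energy. Gronwall's inequality and $\delta\to0$ give $H=0$. This completes the proof of (B).

For the NLSE take $\delta=\sqrt h$. By convexity of $V$, the extended $\mu$ is at least $\mu_0-V$ at $t=0$. Hence, up to $O(\delta)$, $H(0)$ is at most the difference between the LSY and Thomas-Fermi energies per atom. A smoothed Thomas-Fermi trial profile shows that this difference tends to zero. Thus $H\to0$ on bounded time intervals. Strict convexity of $\varepsilon$ and conservation of mass then give the first part of (C).

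We can also complete the proof of (A). Let $k_*$ be the first zero of $\psi$. For each $k<k_*$, Eq. (18) still holds for $|v|+q\le k$. Equation (16) then defines a regular flow between the edge and the characteristic $v+q=k$, which meet at $t=\Psi(k)$.

Any regular flow with the same data agrees with this one in that region. Indeed, suppose that they agree up to some time before $\Psi(k)$. In a strip next to the characteristic the density is positive, so the usual domain-of-dependence theorem [14] prolongs the agreement there for a short time. Equation (23) on the half-line starting in this strip has no boundary flux, and it prolongs the agreement up to the edge. But at the edge $\mu_z=-1/\psi$ by Eq. (21), and this diverges as $t\to\Psi(k_*)$.

Convexity of the trap alone is not sufficient. It amounts to $f'\ge0$, which gives $\psi=G=f+cf'>0$ in the TG limit. At finite $g$, integration by parts gives instead

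$$\psi(k)=G(k)Z_F(k)-\int_0^kG(q)\,\partial_qZ(q,k)\,dq .$$

Let $f$ rise from a very small constant to a constant $f_1$ across a narrow interval at $q_1$. By Eq. (11), the value of $\psi$ just beyond this interval is arbitrarily close to

$$f_1Z_F\,\big\{1-c\,[r_+(q_1)+r_-(q_1)]\big\}.$$

Since $r_+(q_1)\ge T(0)=1/(\pi g)$, this is negative whenever $c(q_1)>\pi g$. A weakly coupled gas released from such a convex trap develops a gradient catastrophe.

Finally we control the NLSE at long times, allowing for the transverse width $\sigma$. With $s=\sigma^2$ and $y=g/(\rho s)$, the GLLT energy per atom [8] is

$$\frac\varepsilon\rho=\min_{s\ge1}\Big[\frac{g\rho}{2s}\,\frac{e(y)}y+\omega_\perp\frac{(s-1)^2}{2s}\Big].$$

For $0<\tau<1$, replace $\rho$ by $\tau^2\rho$ and $s$ by $1+\tau(s-1)\in[\tau s,s]$. Then $y$ increases, and $e(y)/y$ decreases because $e$ is concave with $e(0)=0$. Each term is thus multiplied by at most $\tau$. So $\varepsilon/\rho^{3/2}$ is nondecreasing, that is, $P\ge\varepsilon/2$. The same argument applies to the 1D theory, where $s=1$.

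We now use the pseudo-conformal identity of Ginibre and Velo [18], with $\mathcal P=h\partial_z-iz/t$:

$$U=\int\Big[\tfrac12|\mathcal P\Phi|^2+\varepsilon(n)\Big]dz,\qquad t\dot U=-\int\big[|\mathcal P\Phi|^2+P(n)\big]dz\le-\frac U2 . \tag{24}$$

For $t\ge1$ it gives $U\le U(1)\,t^{-1/2}$, where $U(1)$ is bounded uniformly in $h$ in terms of the initial energy and variance. For any $\zeta$ with $|\zeta'|\le1$, the continuity equation gives

$$\Big|\frac d{dt}\int\zeta(z/t)\,n\,dz\Big|\le\frac{\sqrt{2U}}t\le{\rm const}\cdot t^{-5/4}.$$

The distribution of $z/t$ therefore converges as $t\to\infty$, uniformly in $h$. Together with (B) and the convergence at finite times, this proves the second part of (C).

Since $U\to0$, the interaction energy vanishes at long times and $\langle z^2\rangle/t^2\to2E/N$. This is the first formula in (D), the counterpart for the GLLT of the relation found in Ref. [9]. For a Thomas-Fermi cloud, the equilibrium condition $P_z=-\omega_z^2z\rho$ and integration by parts give

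$$E=2\int_0^{\rho_0}z_0\,\mu\,d\rho,\qquad N\omega_z^2\langle z^2\rangle=\int P\,dz=2\int_0^{\rho_0}z_0\,\gamma\mu\,d\rho .$$

As $z_0\propto\sqrt{\mu_0-\mu}$, Eq. (9) follows.

The slope is thus fixed by an average of the polytropic index over the cloud. It takes the values $1$, $\sqrt2$ and $2$ of Ref. [8] in the TG, 1D BEC and 3D BEC limits, but it already differs in the first correction. Near the TG limit the LL index is $\gamma\simeq2-16\rho/(3g)$, and Eq. (9) gives

$$\alpha\simeq1+\frac{128}{45\pi}\,\frac{\rho_0}g,$$

whereas the index at the center gives $1+\frac43\rho_0/g$.

In conclusion, we have solved the hydrodynamic expansion of the 1D Bose gas at arbitrary coupling and have characterized the symmetric single-well traps for which it stays regular. By the equivalence shown in Ref. [11], a gas released from a harmonic or power-law trap keeps a single Fermi sea, and Eq. (6) solves GHD at all times. Our starting points are the hydrodynamic equations and the NLSE, which we have not derived from the many-body dynamics. Results (A)–(C) concern the 1D regime, while the slope (9) holds throughout the GLLT.

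---

[1] T. Kinoshita, T. Wenger, and D. S. Weiss, Science **305**, 1125 (2004); B. Paredes *et al.*, Nature **429**, 277 (2004).

[2] J. M. Wilson *et al.*, Science **367**, 1461 (2020).

[3] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[4] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **91**, 150401 (2003).

[5] V. A. Brazhnyi, A. M. Kamchatnov, and V. V. Konotop, Phys. Rev. A **68**, 035603 (2003).

[6] P. Öhberg and L. Santos, Phys. Rev. Lett. **89**, 240402 (2002).

[7] P. Pedri, L. Santos, P. Öhberg, and S. Stringari, Phys. Rev. A **68**, 043601 (2003).

[8] L. Salasnich, A. Parola, and L. Reatto, arXiv:cond-mat/0507190 (2005).

[9] D. Jukić, B. Klajn, and H. Buljan, Phys. Rev. A **79**, 033612 (2009).

[10] A. S. Campbell, D. M. Gangardt, and K. V. Kheruntsyan, Phys. Rev. Lett. **114**, 125302 (2015).

[11] B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, Phys. Rev. Lett. **119**, 195301 (2017).

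[12] B. Doyon, H. Spohn, and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018); F. Hübner and B. Doyon, arXiv:2406.18322.

[13] M. Hadžić and J. Jang, arXiv:1610.01666; S. Parmeshwar, M. Hadžić, and J. Jang, arXiv:1904.01122.

[14] R. Courant and K. O. Friedrichs, *Supersonic Flow and Shock Waves* (Interscience, New York, 1948).

[15] A. Petković and Z. Ristivojevic, Phys. Rev. Lett. **120**, 165302 (2018).

[16] A. G. Abanov and B. A. Khanikati, arXiv:2611.21581.

[17] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); F. Lin and P. Zhang, *ibid.* **179**, 79 (2006).

[18] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 1 (1979); **32**, 33 (1979).
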